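\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumptions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\renewcommand{\div}{\operatorname{div}}
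\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Lagrangian discretization of crowd motion and diffusion]{On the Lagrangian Discretization of Crowd Motion and Linear Diffusion and its Convergence in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leclerc, M\'erigot, Santambrogio and Stra introduced a particle scheme for congested crowd motion and for the Fokker--Planck equation, based on the Moreau--Yosida envelope of the energy in the Wasserstein space. They proved its convergence in dimension one. In higher dimension their result is conditional on an a priori bound. We prove convergence in every dimension $d\ge2$, in bounded convex domains and with no regularity assumption on the limit, as soon as the number $N$ of particles and the regularization parameter $\eps$ satisfy $\eps\to0$ and $N\eps^{d/2}\to\infty$. The result holds for all initial configurations of bounded energy outside a set of Lebesgue measure $\exp(-N^{1+1/d})$. For crowd motion we obtain the missing a priori bound and show that the scaling cannot be improved.

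The main tool is an inequality of independent interest, which bounds the size of Laguerre cells by the deficits in the Laplacian comparison for the squared Wasserstein distance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the approximation by particles of two equations, posed in a bounded convex domain $\Omega\subset\R^d$ with no-flux boundary conditions: the crowd motion model of Maury, Roudneff-Chupin and Santambrogio \cite{MRS},
\begin{equation}\label{crowd}
\partial_t\rho-\div(\rho\nabla V)-\Delta p=0,\qquad 0\le\rho\le1,\quad p\ge0,\quad p(1-\rho)=0,
\end{equation}
and the Fokker--Planck equation
\begin{equation}\label{FP}
\partial_t\rho-\div(\rho\nabla V)-\Delta\rho=0.
\end{equation}
Both are Wasserstein gradient flows of $\int V d\rho+\cF(\rho)$, where $\cF$ is the indicator of the constraint $\rho\le1$ in \eqref{crowd} and the entropy in \eqref{FP}.

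The functional $\cF$ is infinite at an empirical measure $\mu_\bx=\frac1N\sum_i\delta_{x_i}$. Leclerc, M\'erigot, Santambrogio and Stra \cite{LMSS} replace it with
\begin{equation}\label{MY}
\cF_\eps(\bx):=\min_\sigma\Big\{\frac1{2\eps}W_2^2(\mu_\bx,\sigma)+\cF(\sigma)\Big\},\qquad \bx=(x_1,\dots,x_N).
\end{equation}
Optimal transport divides the minimizer $\sigma_\bx$ into $N$ cells of equal mass, with barycenters $\beta_i(\bx)$. The gradient flow of the resulting energy is
\begin{equation}\label{ODE}
\dot x_i=-\nabla V(x_i)+\frac{\beta_i(\bx)-x_i}{\eps},\qquad i=1,\dots,N.
\end{equation}
Set $\cW(\bx):=W_2(\mu_\bx,\sigma_\bx)$. The convergence theorem of \cite{LMSS} assumes a bound of the form
\begin{equation}\label{hyp}
\frac1{\eps^2}\int_0^T\cW(\bx(t))^2\,dt\le C,
\end{equation}
which is established there for $d=1$. In higher dimension the cells can be long and thin, and energy dissipation does not detect this: it only controls the distance between each particle and its barycenter. To our knowledge, the convergence of \eqref{ODE} to \eqref{crowd} has remained open for every $d\ge2$.

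\subsection{Overview of the literature}
Three lines of work bear on this question.

\begin{itemize}
\item \emph{Relative energy.} Schemes based on \eqref{MY} originate in the work of Brenier \cite{Bre} and of Gallou\"et and M\'erigot \cite{GM} on incompressible fluids. Gallou\"et, M\'erigot and Natale \cite{GMN} and Natale \cite{Nat} proved error estimates for porous medium flows in any dimension, by comparison with a smooth solution. The constants depend on the Lipschitz norm of the limiting velocity. This method is not available for \eqref{crowd}, whose velocity is in general discontinuous.

\item \emph{Separation of the particles.} M\'erigot, Santambrogio and Sarrazin \cite{MSS} bound the variance of the cells of a fixed density in terms of the minimal distance between the particles. Their bound is useful when this distance is much larger than $N^{-1/(d-1)}$. Such a separation is not known to propagate along \eqref{ODE}.

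\item \emph{Other regularizations.} Blob methods replace $\cF(\mu)$ with a mollified energy; see \cite{CCP,CJT,CESW,AZ} and, for the moderate interaction regime, \cite{Mod}. Implicit particle schemes are studied in \cite{DGW}. These are different dynamics, in which no transport cells appear.
\end{itemize}

Our starting point lies in another subject. To obtain the vanishing viscosity limit for Hamilton--Jacobi equations on the Wasserstein space, Ceccherini Silberstein and Tonon \cite{CST} double the variables with the squared distance and an entropy. They control the second order term through the Laplacian comparison
\begin{equation}\label{CST}
-\int\big\langle\nabla\log\sigma(y),\,y-X(y)\big\rangle\,d\sigma(y)\le d,
\end{equation}
where $X$ is the optimal map from $\sigma$ to an arbitrary measure \cite[Lemma 4.4]{CST}. The target may be atomic and no regularity of $X$ is needed. The envelope \eqref{MY} is a doubled functional of the same kind, and we apply this comparison in each of its two variables.

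\subsection{Main results and contributions}
The notation and hypotheses are those of Section \ref{s:setup}. We write
\[
h:=N^{-1/d},\qquad \cB(\bx):=\frac1N\sum_i|\beta_i(\bx)-x_i|^2 .
\]

\begin{itemize}
\item[(1)] \textbf{A quantization inequality.}

In the particle variable, the analogue of \eqref{CST} is $\eps\Delta_\bx\cF_\eps\le d$. Let $\cQ:=d-\eps\Delta_\bx\cF_\eps\ge0$ be its deficit. For crowd motion, Theorem \ref{t:static} states that
\[
\cW^2\le C\big(h^2(1+\cQ)+\cB+\eps^2\big)
\]
for almost every configuration within distance $O(\eps)$ of $\Omega$. A weaker inequality holds for the entropy. The proof is a dimension count. Moving the particles perturbs the Kantorovich potential by a piecewise affine function. The two deficits control its total variation. If many cells are long, these functions fill out a space of larger dimension than Poincar\'e's inequality allows.

\item[(2)] \textbf{The a priori bound.}

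Up to a bounded term, the divergence of the field in \eqref{ODE} is $N(\cQ-d)/\eps$. Long cells therefore expand volume in configuration space, and only few trajectories can carry them. This gives the following estimate.

\medskip
\noindent\textbf{Theorem \ref{t:apriori}.} \emph{There is a set $\cN\subset\R^{Nd}$ with $|\cN|\le\exp(-N^{1+1/d})$ such that every solution of \eqref{ODE} with $\bx(0)\in\Omega^N\setminus\cN$ and $\cF_\eps(\bx(0))\le M$, $M\ge1$, satisfies}
\[
\frac1\eps\int_0^T\cW^2dt\le CM\Big(\eps+\frac{h^2}\eps\Big)^{\alpha},\qquad
\alpha=1\ \text{ for \eqref{crowd}},\quad \alpha=\frac d{2d+2}\ \text{ for \eqref{FP}}.
\]

For crowd motion this is \eqref{hyp} whenever $\eps\ge cN^{-1/d}$.

\item[(3)] \textbf{Convergence.}

Condition \eqref{hyp} must fail when $\eps\ll h$. We show that it can be relaxed to $\eps^{-1}\int_0^T\cW^2dt\to0$, and reach the main result.

\medskip
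\noindent\textbf{Theorem \ref{t:main}.} \emph{Let $\eps_N\to0$ and $N\eps_N^{d/2}\to\infty$. Let $\bx^N$ solve \eqref{ODE}, with initial data outside the sets $\cN$, of bounded energy, and such that $\mu_{\bx^N(0)}\to\rho_0$. Then $\mu_{\bx^N(t)}$ converges in $W_2$, uniformly on $[0,T]$, to the solution of \eqref{crowd} or \eqref{FP} starting from $\rho_0$.}
\medskip

A small random perturbation of well-prepared points avoids the exceptional sets almost surely (Remark \ref{r:random}).

\item[(4)] \textbf{Optimality of the scaling.}

Proposition \ref{p:sharp} shows that, for crowd motion and for any $A>0$, the scheme can fail to converge when $\eps_N\le AN^{-2/d}$.
\end{itemize}

We note the limits of these results. The domain is convex and time is continuous. No rate is claimed for the distance to the limit. An exceptional set is unavoidable in Theorem \ref{t:apriori} (Remark \ref{r:exceptional}), and we cannot decide whether a given lattice lies outside it.

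Several ingredients have precedents. Second variation formulas in semi-discrete transport are found in \cite{KMT,GKL}. Liouville's theorem, in the form of a joint entropy identity, was used for deterministic particle systems in \cite{BBG,Bal}. The first step of our covering argument is the $L^\infty$ estimate of \cite{BJR}. The treatment of the pressure adapts Allard's strong constancy lemma \cite{All}.

\subsection{Structure of the paper}
Section \ref{s:setup} fixes the hypotheses and describes the cells. Section \ref{s:lap} proves the quantization inequality. Section \ref{s:est} contains the a priori bound and an estimate on the pressure. Section \ref{s:limit} proves convergence and the optimality of the scaling.

\section{The Scheme and its Laguerre Cells}\label{s:setup}

\subsection{Standing hypotheses}

\begin{assumption}\label{a:main}
The dimension is $d\ge2$, the set $\Omega\subset\R^d$ is open, bounded and convex, $T>0$, and $0<\eps\le1$. The potential $V\in C^2(\R^d)$ has bounded first and second derivatives. We set $\cF(\sigma)=\int_\Omega f(\sigma)\,dy$ if $\sigma$ is a probability density on $\Omega$, and $\cF(\sigma)=+\infty$ otherwise, in one of two cases:
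\begin{itemize}
\item[(C)] $|\Omega|>1$, $f=0$ on $[0,1]$ and $f=+\infty$ elsewhere, so that $f^*(s)=s_+$;
\item[(D)] $f(s)=s\log s-s$, so that $f^*(s)=e^s$.
\end{itemize}
\end{assumption}

These assumptions hold throughout. Densities are extended by zero outside $\Omega$. The constants $C,c>0$ depend only on $d,\Omega,V,T$, and further dependence is shown by subscripts. Let $\cD_N\subset\R^{Nd}$ be the open set of configurations of distinct points, and put
\[
v:=1+\|\nabla V\|_\infty,\qquad \Omega_\eps:=\{\dist(\cdot,\Omega)<v\eps\},\qquad \cO:=\cD_N\cap\Omega_\eps^N .
\]

\subsection{The dual problem}
We recall the description of \eqref{MY} from \cite{LMSS}. Define
\[
\Psi(\bx):=\tfrac12|\bx|^2-N\eps\cF_\eps(\bx).
\]
For $w\in\R^N$, let $\ell_i(y):=x_i\cdot y-w_i-\frac12|y|^2$, $\ell:=\max_i\ell_i$, and
\[
G(\bx,w):=\sum_iw_i+N\eps\int_\Omega f^*(\ell/\eps)\,dy,\qquad
\Lambda_i:=\{y\in\Omega:\ \ell_i(y)>\ell_j(y)\ \ \forall j\ne i\}.
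\]

\begin{lem}\label{l:dual}
The function $\Psi$ is convex and Lipschitz on $\R^{Nd}$. For $\bx\in\cD_N$ we have $\Psi(\bx)=\min_wG(\bx,w)$. If $w$ is a minimizer, then $\sigma=(f^*)'(\ell/\eps)\one_\Omega$ is the unique minimizer in \eqref{MY}, each $\Lambda_i$ has $\sigma$-mass $1/N$, and the optimal map from $\sigma$ to $\mu_\bx$ is $X=x_i$ on $\Lambda_i$. Moreover, $\Psi\in C^1(\cD_N)$ with
\[
\nabla_{x_i}\Psi=\beta_i=N\int_{\Lambda_i}y\,\sigma\,dy,
\]
and $\cW$ and $\cB$ are continuous on $\cD_N$.
\end{lem}

\begin{proof}
Splitting a transport plan according to the atoms of $\mu_\bx$ gives
\[
\Psi(\bx)=N\max\Big\{\sum_i\int\big(x_i\cdot y-\tfrac12|y|^2\big)d\sigma_i-\eps\cF\Big(\sum_i\sigma_i\Big)\Big\},
\]
where the $\sigma_i$ are nonnegative measures of mass $1/N$. Thus $\Psi$ is a supremum of affine functions with slopes in $\overline\Omega^N$. Young's inequality gives $\Psi\le G(\cdot,w)$ for every $w$.

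The function $G(\bx,\cdot)$ is coercive; in case (C) this uses $|\Omega|>1$. For $\bx\in\cD_N$ the sets $\{\ell_i=\ell_j\}$ and $\{\ell_i=0\}$ are negligible, so $G$ is differentiable. At a minimizer $w$, the measures $\sigma_i=\sigma\one_{\Lambda_i}$ therefore have mass $1/N$. They achieve equality in $\Psi(\bx)\le G(\bx,w)$, and no other choice does.

The convex function $\Psi$ is touched from above at $\bx$ by the differentiable function $G(\cdot,w)$. Hence it is differentiable at every point of $\cD_N$, and so $C^1$ there. Finally, $\sigma_\bx$ depends continuously on $\bx$ in $W_2$, by uniqueness, compactness and the lower semicontinuity of $\cF$.
\end{proof}

Given $\bx\in\cD_N$, we fix such a $w$. The \emph{cells} are the open convex sets $L_i:=\Lambda_i\cap\{\sigma>0\}$. In case (C), $\sigma$ is the indicator of $\{\ell>0\}\cap\Omega$, and $L_i=\Lambda_i\cap B(x_i,r_i)$ for some $r_i>0$. In case (D), $L_i=\Lambda_i$. The definition of $\Lambda_i$ gives
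\begin{equation}\label{mono}
(x_i-x_j)\cdot(y-z)\ge0\qquad\text{for }y\in\overline{L_i},\ z\in\overline{L_j}.
\end{equation}
The \emph{pressure} $P:=f^*(\ell/\eps)$ is nonnegative and Lipschitz on $\Omega$, and
\begin{equation}\label{pressure}
\eps\nabla P=\sigma\,(X-y).
\end{equation}
In case (C) we have $P(1-\sigma)=0$, and in case (D) we have $P=\sigma$.

The probability measure $N\sigma\one_{L_i}$ is log-concave. Let $s_i^2$ be the largest eigenvalue of its covariance matrix, with unit eigenvector $e_i$. Then
\begin{equation}\label{biasvar}
\cW^2\le\cB+\frac dN\sum_is_i^2 .
\end{equation}
We use three classical facts. The $L^1$ and $L^2$ norms of a log-concave random variable are comparable \cite{LV}, so
\begin{equation}\label{borell}
N\int_{L_i}|z\,e_i\cdot y-\gamma|\,\sigma\,dy\ge c|z|s_i\qquad\text{for all }z,\gamma\in\R.
\end{equation}
In case (C) the measure is uniform on a convex body, so $\diam L_i\le Cs_i$ \cite{KLS}. In case (D) it is a Gaussian of covariance $\eps\,\mathrm{Id}$ restricted to a convex set, so $s_i^2\le\eps$ \cite{BL}.

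\subsection{Notions of solution}
A \emph{solution} of \eqref{ODE} is a curve in $C^1([0,T];\cD_N)$ satisfying the system. Our results apply to every solution, so uniqueness is not needed.

\begin{lem}\label{l:energy}
A solution exists for each $\bx(0)\in\cD_N\cap\Omega^N$, and every such solution stays in $\cO$. If $\cF_\eps(\bx(0))\le M$ with $M\ge1$, then
\begin{equation}\label{energy}
\sup_{[0,T]}\Big(\frac{\cW^2}{\eps}+\cF(\sigma_{\bx})\Big)+\int_0^T\Big(\frac1N|\dot\bx|^2+\frac{\cB}{\eps^2}\Big)dt\le CM.
\end{equation}
\end{lem}

\begin{proof}
Since $\beta_i\in L_i$, inequality \eqref{mono} gives $\frac d{dt}|x_i-x_j|\ge-(\eps^{-1}+C)|x_i-x_j|$. Since $\beta_i\in\Omega$ and $\Omega$ is convex, $u=\dist(x_i,\Omega)$ satisfies $\dot u\le\|\nabla V\|_\infty-u/\eps$ where $u>0$. The first two claims follow from Peano's theorem. For \eqref{energy}, note that $\cF\ge-C$ and that
\[
\frac d{dt}\Big(\cF_\eps(\bx)+\int Vd\mu_\bx\Big)=-\frac1N|\dot\bx|^2.\qedhere
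\]
\end{proof}

\begin{defn}\label{d:sol}
Let $\rho\in C([0,T];\mathcal P(\overline\Omega))$ be a curve of absolutely continuous measures. Suppose that, for some vector field $u\in L^2(\rho_t\,dt)$ and some $p$,
\[
\partial_t\rho+\div\big(\rho(u-\nabla V)\big)=0\ \text{ in }\mathcal D'((0,T)\times\R^d),\qquad
\rho u=-\nabla p\ \text{ in }\mathcal D'((0,T)\times\Omega).
\]
We call $\rho$ a solution of \eqref{FP} if $p=\rho$. We call it a solution of \eqref{crowd} if $\rho\le1$, $p\in L^2(0,T;H^1(\Omega))$, $p\ge0$ and $p(1-\rho)=0$.
\end{defn}

Posing the first equation in $\R^d$ encodes the no-flux condition. If $D^2V\ge\kappa\,\mathrm{Id}$ on $\Omega$ for some $\kappa\in\R$, two solutions satisfy
\begin{equation}\label{contr}
W_2(\rho_t,\rho_t')\le e^{-\kappa t}W_2(\rho_0,\rho_0').
\end{equation}
See \cite{DM} for \eqref{crowd} and \cite[Sections 10.4 and 11.1--11.2]{AGS} for \eqref{FP}. In particular, solutions are unique.

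\section{The Two Laplacians of the Squared Distance}\label{s:lap}

In this section $\bx\in\cO$ is fixed.

\subsection{The density variable}
Let $\Sigma_{ij}$ be the set of $y\in\Omega$ at which $\sigma>0$ and $\ell_i=\ell_j>\ell_k$ for all $k\ne i,j$. In case (C), let also $S_i:=\Lambda_i\cap\{\ell_i=0\}$. These are disjoint, relatively open subsets of hyperplanes and spheres.

They cover $\Omega\cap\bigcup_i\partial L_i$ up to an $\cH^{d-1}$-null set. Indeed, a sphere meets a hyperplane in a null set. If three of the $\ell_i$ agreed on a hyperplane, one would be a convex combination of the other two, and its cell would be empty.

Define a nonnegative measure on $\Omega$ by
\[
\cA:=\sum_{i<j}\sigma\,|x_i-x_j|\,\cH^{d-1}|_{\Sigma_{ij}}+\cA_0,\qquad
\cA_0:=\begin{cases}\sum_ir_i\,\cH^{d-1}|_{S_i}&\text{in case (C)},\\[2pt] \eps^{-1}\sigma|X-y|^2dy&\text{in case (D)}.\end{cases}
\]
In case (D) the mass of $\cA_0$ is the left-hand side of \eqref{CST}, by \eqref{pressure}. The next lemma is thus a local form of \eqref{CST} that retains the deficit.

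\begin{lem}\label{l:A}
For every Lipschitz function $\chi\ge0$,
\begin{equation}\label{Aloc}
\int_\Omega\chi\,d\cA\le d\int_\Omega\chi\sigma\,dy+\int_\Omega|\nabla\chi|\,|X-y|\,\sigma\,dy+v\eps\int_{\partial\Omega}\chi\sigma\,d\cH^{d-1},
\end{equation}
where $\sigma$ on $\partial\Omega$ is the inner trace. In case (D), $\cA(\Omega)\le C$.
\end{lem}

\begin{proof}
The field $\sigma(X-y)$ is piecewise smooth. It jumps by $\sigma(x_i-x_j)$ across $\Sigma_{ij}$, whose normal is parallel to $x_i-x_j$, and by $x_i-y$ across $S_i$. In case (D), $\nabla\sigma=\sigma(X-y)/\eps$. Hence
\[
\div\big(\sigma(X-y)\big)=\cA-d\,\sigma\qquad\text{in }\Omega.
\]
Multiply by $\chi$ and integrate by parts. On $\partial\Omega$, with outer normal $n$, convexity gives $(x_i-y)\cdot n\le\dist(x_i,\Omega)\le v\eps$. This proves \eqref{Aloc}.

In case (D), take $\chi=1$. The trace inequality gives $\int_{\partial\Omega}\sigma\le C(1+\int_\Omega|\nabla\sigma|)\le C/\eps$.
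\end{proof}

\subsection{The particle variable}
To $(Z,\gamma)\in\R^{Nd}\times\R^N$ we associate the affine functions $g_i(y):=Z_i\cdot y-\gamma_i$ and the function $g$ equal to $g_i$ on $\Lambda_i$. We define the quadratic form
\[
\cE(Z,\gamma):=\sum_{i<j}\int_{\Sigma_{ij}}\frac{\sigma\,|g_i-g_j|^2}{|x_i-x_j|}\,d\cH^{d-1}+
\begin{cases}\sum_i r_i^{-1}\int_{S_i}g_i^2\,d\cH^{d-1}&\text{in case (C)},\\[2pt] \eps^{-1}\int_\Omega\sigma g^2dy&\text{in case (D)}.\end{cases}
\]
The derivative of $\sigma g$ consists of the term $\sigma Z_i$ on each cell, the jumps across the interfaces and, in case (D), the term $g\nabla\sigma$. By the Cauchy--Schwarz inequality, for every open $U\subset\Omega$,
\begin{equation}\label{BV}
|D(\sigma g)|(U)\le\frac1N\sum_i|Z_i|+\sqrt{\cA(U)\,\cE(Z,\gamma)} .
\end{equation}

The form $\cE(0,\cdot)$ is positive definite. This is clear in case (D). In case (C), if $\cE(0,\gamma)=0$, then $\sigma g$ is constant on $\Omega$ by \eqref{BV}. It vanishes on $\{\sigma=0\}\cap\Omega$, which has measure $|\Omega|-1>0$, so $\gamma=0$. Consequently $\cE(Z,\cdot)$ has a unique minimizer $\gamma(Z)$, which is \emph{linear} in $Z$.

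By Alexandrov's theorem, $\Psi$ has a second order expansion at almost every point. At such a point we set
\[
q_i:=\Delta_{x_i}\Psi(\bx)\ge0,\qquad \cQ:=\frac1N\sum_iq_i=d-\eps\Delta_\bx\cF_\eps(\bx).
\]

\begin{lem}\label{l:hess}
If $\Psi$ has a second order expansion at $\bx$, then for all $Z\in\R^{Nd}$
\[
\cE(Z,\gamma(Z))\le\frac1N\big\langle D^2\Psi(\bx)Z,Z\big\rangle .
\]
\end{lem}

\begin{proof}
Let $\tilde\ell:=\max_i(\ell_i+g_i)$ and
\[
\cR(Z,\gamma):=\int_\Omega\Big[\eps f^*(\tilde\ell/\eps)-\eps f^*(\ell/\eps)-\sigma(\tilde\ell-\ell)\Big]dy+\int_\Omega\sigma\,(\tilde\ell-\ell-g)\,dy .
\]
Both integrands are nonnegative. Since $N\int\sigma g=\sum_i(\beta_i\cdot Z_i-\gamma_i)$, we have
\[
N\cR(Z,\gamma)=G(\bx+Z,w+\gamma)-\Psi(\bx)-\nabla\Psi(\bx)\cdot Z .
\]
So $\cR$ is convex and $\cR(0,0)=0$. By Lemma \ref{l:dual}, as $t\to0$,
\begin{equation}\label{minR}
\min_\gamma\cR(tZ,t\gamma)=\frac{t^2}{2N}\big\langle D^2\Psi(\bx)Z,Z\big\rangle+o(t^2).
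\end{equation}

We claim that, if $t\downarrow0$ and $(Z^t,\gamma^t)\to(Z,\gamma)$, then
\begin{equation}\label{liminf}
\liminf t^{-2}\,\cR(tZ^t,t\gamma^t)\ge\tfrac12\cE(Z,\gamma).
\end{equation}
Choose compact subsets of the $\Sigma_{ij}$ and $S_i$, and disjoint thin normal neighborhoods of them. Near $\Sigma_{ij}$, for small $t$, only the indices $i$ and $j$ compete in $\tilde\ell$. At distance $s$ from $\Sigma_{ij}$ on the side of $L_i$, the second integrand equals
\[
\sigma\,\big(t(g^t_j-g^t_i)-s|x_i-x_j|\big)_+ ,
\]
and symmetrically on the other side. Its integral along the normal line is $t^2\sigma|g_i-g_j|^2/(2|x_i-x_j|)+o(t^2)$, uniformly on the compact set.

In case (C), the first integrand near $S_i$ is $(\ell_i+tg_i^t)_+-(\ell_i)_+-tg^t_i\one_{\ell_i>0}$. Since $|\nabla\ell_i|=r_i$ on $S_i$, its integral along the normal is $t^2g_i^2/(2r_i)+o(t^2)$. In case (D), the first integrand divided by $t^2$ tends almost everywhere to $\sigma g^2/(2\eps)$, and Fatou's lemma applies. Exhausting the interfaces by compact sets proves \eqref{liminf}.

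Now let $\gamma^t$ be a minimizer in \eqref{minR}. Suppose that $\lambda_t:=1/|\gamma^t|\to0$ along a sequence. By convexity,
\[
\cR(t\lambda_tZ,t\lambda_t\gamma^t)\le\lambda_t\cR(tZ,t\gamma^t)=o(t^2).
\]
Then \eqref{liminf} yields a unit vector $\hat\gamma$ with $\cE(0,\hat\gamma)=0$, which is impossible. So $\gamma^t$ is bounded, and the lemma follows from \eqref{minR} and \eqref{liminf} along a convergent subsequence.
\end{proof}

\subsection{Counting the long cells}

\begin{lem}\label{l:count}
Suppose that $\Psi$ has a second order expansion at $\bx$. Let $U$ be the intersection of $\Omega$ with an open ball of radius $R$. Let $I$ be a nonempty set of indices such that $L_i\subset U$ and $s_i\ge s$ for all $i\in I$. Then
\begin{equation}\label{count}
s\,\frac{|I|}N\le\frac{CR}{|I|^{1/d}}\bigg(\frac{|I|}N+\Big(\cA(U)\,\frac1N\sum_{i\in I}q_i\Big)^{1/2}\bigg).
\end{equation}
\end{lem}

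\begin{proof}
If $|I|=1$, the claim follows from $s\le2R$. Otherwise, let $k:=\lfloor(|I|/2)^{1/d}\rfloor\ge1$ and divide a cube of side $2R$ containing $U$ into $k^d$ equal cubes. Their nonempty intersections $U_a$ with $U$ are convex and have diameter at most $CR|I|^{-1/d}$.

For $z\in\R^I$, let $Z_i=z_ie_i$ if $i\in I$ and $Z_i=0$ otherwise. Let $g$ correspond to $(Z,\gamma(Z))$. It depends linearly on $z$. The conditions $\int_{U_a}\sigma g=0$ for all $a$ therefore define a subspace $H\subset\R^I$ of dimension at least $|I|/2$.

On a convex set, a $BV$ function of zero mean has $L^1$ norm at most half the diameter times its total variation \cite{AD}. Combine this with \eqref{borell}, \eqref{BV} and Lemma \ref{l:hess}. For $z\in H$ we obtain
\begin{equation}\label{chain}
\frac{cs}N\sum_{i\in I}|z_i|\le\int_U\sigma|g|
\le\frac{CR}{|I|^{1/d}}\bigg(\frac1N\sum_{i\in I}|z_i|+\Big(\frac{\cA(U)}N\langle D^2\Psi Z,Z\rangle\Big)^{1/2}\bigg).
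\end{equation}

Let $z$ be a standard Gaussian vector of $H$. Its covariance is the orthogonal projection $\Pi$ onto $H$. Then $\mathbb E|z_i|=\sqrt{2\Pi_{ii}/\pi}$ lies between $\sqrt{2/\pi}\,\Pi_{ii}$ and $1$, while $\sum_i\Pi_{ii}\ge|I|/2$. Since $D^2\Psi\ge0$ and $\Pi\le\mathrm{Id}$,
\[
\mathbb E\langle D^2\Psi Z,Z\rangle\le\sum_{i\in I}\langle D^2_{x_ix_i}\Psi\,e_i,e_i\rangle\le\sum_{i\in I}q_i .
\]
Taking expectations in \eqref{chain} and using Jensen's inequality gives \eqref{count}.
\end{proof}

\subsection{The quantization inequality}
From now on, $\alpha:=1$ in case (C) and $\alpha:=d/(2d+2)$ in case (D).

\begin{thm}\label{t:static}
There is a constant $C_0$, depending only on $d$, $\Omega$ and $V$, such that for almost every $\bx\in\cO$
\begin{equation}\label{static}
\frac{\cW^2}\eps\le C_0\bigg[\Big(\frac{h^2(1+\cQ)}\eps\Big)^{\alpha}+\frac{\cB}\eps+\eps\bigg].
\end{equation}
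\end{thm}

\begin{proof}
Let $\bx$ be a point where $\Psi$ has a second order expansion.

\medskip
{\it Step 1: Case (D).}

For $s>0$, let $\theta(s)$ be the fraction of indices with $s_i\ge s$. Lemma \ref{l:count} with $U=\Omega$, together with $\cA(\Omega)\le C$, gives
\[
s\,\theta(s)^{1+1/d}\le Ch\sqrt{1+\cQ}.
\]
Since $s_i\le\sqrt\eps$,
\[
\frac1N\sum_is_i^2=\int_0^{\sqrt\eps}2s\,\theta(s)\,ds\le C\eps\Big(\frac{h^2(1+\cQ)}\eps\Big)^{d/(2d+2)} .
\]
We conclude by \eqref{biasvar}. The remaining steps concern case (C).

\medskip
{\it Step 2: Peaks of the displacement.}

On $\overline\Omega$ define the upper semicontinuous function
\[
D(y):=\max_i|y-x_i|\,\one_{\overline{L_i}}(y).
\]
Then $\cW^2=\int_\Omega D^2$ and $D\le C$. Call $z\in\overline\Omega$ a \emph{peak} of height $r=D(z)$ if $r\ge10v\eps$ and
\begin{equation}\label{peak}
D(y)\le r+\tfrac1{10}|y-z|\qquad\text{for all }y\in\overline\Omega .
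\end{equation}
If $D(y)\ge10v\eps$, any maximizer $z$ of $D-\frac1{10}|\cdot-y|$ is a peak, by the triangle inequality, and $|y-z|\le10D(z)$.

We shall prove that every peak satisfies
\begin{equation}\label{peakest}
r^{d+2}\le\frac CN\sum_{j:\ L_j\subset B(z,4r)}\Big(h^2(1+q_j)+|\beta_j-x_j|^2\Big).
\end{equation}

\medskip
{\it Step 3: Many cells near a peak have large displacement.}

Choose $i$ with $z\in\overline{L_i}$ and $|z-x_i|=r$. Choose $x'\in\overline\Omega$ with $|x'-x_i|\le v\eps\le r/10$. Set
\[
E:=\Omega\cap B\Big(\frac{z+x'}2,\frac r{20}\Big)\subset B\Big(\frac{z+x_i}2,\frac r{10}\Big).
\]
The center of the first ball lies in $\overline\Omega$, so $|E|\ge cr^d$ by convexity. For $y\in E$, both $|y-x_i|$ and $|y-z|$ are at most $3r/5$. Hence $\ell_i(y)>\ell_i(z)\ge0$, and $\sigma=1$ on $E$. The set $J$ of indices whose cells meet $E$ therefore satisfies $|J|/N\ge cr^d$.

Let $j\in J$ and $y\in L_j\cap E$. By \eqref{mono},
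\[
(x_j-y)\cdot(y-z)\ge(x_i-y)\cdot(y-z)=\frac{r^2}4-\Big|y-\frac{z+x_i}2\Big|^2\ge\frac6{25}r^2 .
\]
Thus $|x_j-y|\ge2r/5$, and so
\begin{equation}\label{alt}
\diam L_j+|\beta_j-x_j|\ge\tfrac25r .
\end{equation}

By \eqref{peak}, we also have $|x_j-z|\le D(y)+|y-z|\le2r$. For any $y'\in L_j$ it follows that
\[
|y'-z|\le D(y')+2r\le3r+\tfrac1{10}|y'-z| .
\]
Hence $L_j\subset U:=\Omega\cap B(z,4r)$.

\medskip
{\it Step 4: Proof of \eqref{peakest}.}

If $|\beta_j-x_j|\ge r/5$ for at least half of the indices in $J$, then \eqref{peakest} holds. Otherwise, by \eqref{alt}, there is $I\subset J$ with $|I|\ge|J|/2$ and $s_j\ge cr$ for all $j\in I$. These cells lie in $U$, so
\[
cr^d\le|I|/N\le Cr^d .
\]

Apply \eqref{Aloc} with a cutoff $\chi$ equal to $1$ on $B(z,4r)$, supported in $B(z,5r)$, and with $|\nabla\chi|\le C/r$. On this ball $D\le2r$, by \eqref{peak}. Convexity gives $\cH^{d-1}(\partial\Omega\cap B(z,5r))\le Cr^{d-1}$, and $v\eps\le r$. Therefore $\cA(U)\le Cr^d$.

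Now $4r|I|^{-1/d}\le Ch$, so Lemma \ref{l:count} yields
\[
r^{d+1}\le Ch\bigg(r^d+r^{d/2}\Big(\frac1N\sum_{j\in I}q_j\Big)^{1/2}\bigg).
\]
Divide by $r^{d/2}$, square, and use $r^d\le C|I|/N$. This gives \eqref{peakest}.

\medskip
{\it Step 5: Covering.}

The closed balls $\overline B(z,10r)$ associated with the peaks cover $\{D\ge10v\eps\}$. By Vitali's lemma there is a disjoint subfamily $\overline B(z_k,10r^{(k)})$ whose fivefold enlargements still cover this set. On the $k$-th enlargement, $D\le6r^{(k)}$ by \eqref{peak}. Each cell lies in at most one of the balls $B(z_k,4r^{(k)})$. Summing \eqref{peakest}, we get
\[
\cW^2\le100v^2\eps^2+C\sum_k(r^{(k)})^{d+2}\le C\big(\eps^2+h^2(1+\cQ)+\cB\big).\qedhere
\]
\end{proof}

\section{Estimates on Trajectories and Pressures}\label{s:est}

\subsection{Expansion of volume}
The field in \eqref{ODE} is only known to be continuous, but it is one-sided Lipschitz backward in time. We therefore apply Liouville's theorem to the backward flow, in the spirit of \cite{BJM}.

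\begin{lem}\label{l:liouville}
Let $q\in C(\cO)$ satisfy $q\le\cQ$ almost everywhere, and let $\lambda>0$. There is a Borel set $\cN\subset\R^{Nd}$ with $|\cN|\le e^{-\lambda N}$ such that every solution with $\bx(0)\in\Omega^N\setminus\cN$ satisfies
\[
\int_0^Tq(\bx(t))\,dt\le dT+\eps(C+\lambda).
\]
\end{lem}

\begin{proof}
Let $\Psi_\tau$ be a standard mollification of $\Psi$, and set
\[
\bb_\tau(\bx):=\eps^{-1}\big(\nabla\Psi_\tau(\bx)-\bx\big)-(\nabla V(x_i))_{i}.
\]
Then $D\bb_\tau\ge-K\,\mathrm{Id}$, with $K=\eps^{-1}+\|D^2V\|_\infty$. Let $Y^\tau_t(\bz)$ be the position at time $t\in[0,T]$ of the integral curve of $\bb_\tau$ that is at $\bz$ at time $T$. The maps $Y_t^\tau$ are $e^{KT}$-Lipschitz, and $\bb_\tau$ has linear growth uniformly in $\tau$. Along a sequence $\tau\to0$, $Y^\tau$ thus converges locally uniformly on $[0,T]\times\R^{Nd}$ to some $Y$.

If $\bx(\cdot)$ is a solution, then $\bb_\tau$ converges to the field in \eqref{ODE} uniformly on its trajectory. Gronwall's lemma, applied backward in time, gives
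\begin{equation}\label{back}
\bx(t)=Y_t(\bx(T))\qquad\text{for all }t\in[0,T].
\end{equation}

Let $A:=dT+\eps(C_1+\lambda)$, with $C_1$ to be chosen, and consider the open set
\[
E:=\Big\{\bz:\ Y_t(\bz)\in\cO\ \text{ for all }t\in[0,T],\quad \int_0^Tq(Y_t(\bz))\,dt>A\Big\}\subset\Omega_\eps^N .
\]
The measure $\Delta\Psi$ dominates its absolutely continuous part, so $\Delta\Psi\ge Nq$ in $\mathcal D'(\cO)$. For each $\bz\in E$, Liouville's formula then gives
\[
\limsup_{\tau\to0}\det DY_0^\tau(\bz)=\limsup_{\tau\to0}\exp\Big(-\int_0^T\div\bb_\tau(Y_t^\tau(\bz))\,dt\Big)\le e^{-N(C_1+\lambda-C)} .
\]
These Jacobians are positive and uniformly bounded. By the weak continuity of determinants \cite[Section 8.2.4]{Evans}, they converge weakly-$*$ in $L^\infty$ to $\det DY_0$, which is therefore nonnegative. The area formula and Fatou's lemma yield
\[
|Y_0(E)|\le\int_E\det DY_0=\lim_{\tau\to0}\int_E\det DY_0^\tau\le|\Omega_\eps|^Ne^{-N(C_1+\lambda-C)}\le e^{-\lambda N}
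\]
if $C_1$ is large enough. The set $\cN:=Y_0(E)$ is $\sigma$-compact. By \eqref{back} and Lemma \ref{l:energy}, it contains the starting point of every solution that starts in $\Omega^N$ and violates the bound.
\end{proof}

\begin{thm}\label{t:apriori}
There is a Borel set $\cN=\cN_{N,\eps}\subset\R^{Nd}$ with $|\cN|\le\exp(-N^{1+1/d})$ and the following property. For every $M\ge1$, every solution of \eqref{ODE} with $\bx(0)\in\Omega^N\setminus\cN$ and $\cF_\eps(\bx(0))\le M$ satisfies
\[
\frac1\eps\int_0^T\cW(\bx(t))^2\,dt\le CM\Big(\eps+\frac{h^2}\eps\Big)^\alpha .
\]
\end{thm}

\begin{proof}
Let $\vartheta:=\eps+h^2/\eps$, and note that $\vartheta\ge2h$. Define two continuous functions on $\cO$ by
\[
\Theta:=\Big(\frac{\cW^2}{C_0\eps}-\frac\cB\eps-\eps\Big)_+,\qquad q:=\frac\eps{h^2}\,\Theta^{1/\alpha}-1 .
\]
Theorem \ref{t:static} says that $q\le\cQ$ almost everywhere. Apply Lemma \ref{l:liouville} with $\lambda=1/h$. Outside the resulting set $\cN$,
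\[
\int_0^T\Theta^{1/\alpha}dt\le\frac{h^2}\eps\Big(C+\frac\eps h\Big)\le C\vartheta .
\]
By H\"older's inequality, $\int_0^T\Theta\,dt\le C\vartheta^\alpha$. By \eqref{energy}, $\int_0^T(\cB/\eps+\eps)\,dt\le CM\eps\le CM\vartheta^\alpha$. Adding the two bounds proves the claim.
\end{proof}

\begin{rmk}
In case (C) each cell has volume $1/N$, so $\cW^2\ge ch^2$ for every configuration. The term $h^2/\eps$ is therefore optimal.
\end{rmk}

\begin{rmk}\label{r:exceptional}
The set $\cN$ cannot be dispensed with. In case (D), take $V=0$ and $\Omega=(0,1)^d$. Place the particles at the centers of a grid of boxes with one side of order $\sqrt\eps$ and the other sides much smaller. The boxes are the cells and $\beta_i=x_i$, so the configuration is stationary. Its energy is bounded, but $\cW^2\ge c\eps$.
\end{rmk}

\subsection{The pressure}
For $\bx\in\cD_N$, set
\[
\mathbf J:=\frac1N\sum_i\frac{\beta_i-x_i}\eps\,\delta_{x_i},\qquad j:=\frac{\sqrt\cB}\eps\ge|\mathbf J|(\R^d),\qquad \omega:=\frac{\cW^2}\eps .
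\]
For a vector field $\xi\in C^1_c(\Omega;\R^d)$, extended by zero, \eqref{pressure} gives
\[
\int\xi\cdot d\mathbf J-\int_\Omega P\div\xi=\int_\Omega\big(\xi(X)-\xi(y)\big)\cdot\frac{y-X}\eps\,\sigma\,dy .
\]
Hence
\begin{equation}\label{consist}
\Big|\int\xi\cdot d\mathbf J-\int_\Omega P\div\xi\Big|\le\omega\,\|D\xi\|_\infty .
\end{equation}

When $\eps\ll h$, the gradient of $P$ is not bounded in $L^2$. The next lemma replaces this bound. We denote by $\eta_\delta$ the heat kernel at time $\delta^2$.

\begin{lem}\label{l:pressure}
In case (C), for every $\chi\in C_c^\infty(\Omega;[0,1])$ and every $\delta\in(0,\frac12]$,
\[
\int_\Omega\chi P\le C_\chi(j+\omega),\qquad
\int_\Omega\chi P\ \eta_\delta*(\one_\Omega-\sigma)\le C_\chi\big(\delta j+\omega|\log\delta|\big).
\]
\end{lem}

\begin{proof}
Fix $\chi_0\in C_c^\infty(\Omega)$, nonnegative with integral one, and let $m:=\int\chi_0P$. Given $\varphi\in C_c^\infty(\Omega)$, Bogovski\u\i's operator \cite[Section III.3]{Galdi} provides $\xi\in C_c^\infty(\Omega;\R^d)$ with $\div\xi=\varphi-\chi_0\int\varphi$ and $\|\xi\|_{C^1}\le C\|\varphi\|_{C^2}$. By \eqref{consist},
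\begin{equation}\label{bog}
\Big|\int\varphi P-m\int\varphi\Big|\le C\|\varphi\|_{C^2}(j+\omega).
\end{equation}
In particular, the integral of $P$ over the support of $\chi$ is at most $C_\chi(m+j+\omega)$.

Let $u:=\chi P$, extended by zero. Applying \eqref{consist} to $\chi\xi$, we find $a:=C_\chi(m+j+\omega)$ such that $\|u\|_1\le a$ and
\[
\Big|\int u\div\xi\Big|\le a\|\xi\|_\infty+C\omega\|D\xi\|_\infty\qquad\text{for all }\xi\in C_c^1(\R^d;\R^d).
\]
By the Hahn--Banach and Riesz theorems, $\nabla u=F+\div R$ for a vector measure $F$ of mass at most $a$ and a matrix measure $R$ of mass at most $C\omega$. Mollify this identity at a small scale. Since $u\in W^{1,1}(\R^d)$, the error in $\nabla u$ can be absorbed in $F$. We may thus assume that $F,R\in L^1\cap L^2$, with $\|F\|_1\le2a$ and $\|R\|_1\le C\omega$. Then $u-\eta_\delta*u=u_1+u_2$, where
\[
u_1:=-\int_0^{\delta^2}e^{s\Delta}\div F\,ds,\qquad u_2:=\Delta^{-1}\div\div\,(R-\eta_\delta*R).
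\]
Heat kernel bounds give $\|u_1\|_1\le C\delta a$. The Calder\'on--Zygmund theorem gives $|\{|u_2|>s\}|\le C\omega/s$ for all $s>0$.

On the set where $\sigma=0$ we have $u=0$. Since $\eta_\delta*u\le\delta^{-d}a$, it follows that
\[
\eta_\delta*u\le|u_1|+\min(|u_2|,\delta^{-d}a)
\]
on this set. The density $\sigma$ takes only the values $0$ and $1$, so
\begin{equation}\label{allard}
\int_\Omega\chi P\ \eta_\delta*(\one_\Omega-\sigma)=\int_\Omega(1-\sigma)\,\eta_\delta*u
\le C\delta a+\int_{\delta a}^{\delta^{-d}a}\frac{C\omega}s\,ds\le C\delta a+C\omega|\log\delta| .
\end{equation}

It remains to bound $m$. Fix $\chi$ with $\int\chi>1$, which is possible because $|\Omega|>1$. For small $\delta$, the function $\varphi:=\chi\,\eta_\delta*(\one_\Omega-\sigma)$ satisfies
\[
\int\varphi\ge\int\chi\,\eta_\delta*\one_\Omega-1\ge c,\qquad\|\varphi\|_{C^2}\le C_\delta .
\]
Then \eqref{bog} and \eqref{allard} give $cm\le C\delta m+C_\delta(j+\omega)$. Fixing $\delta$ small, we obtain $m\le C(j+\omega)$. So $a\le C_\chi(j+\omega)$ for every $\chi$, and both claims follow.
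\end{proof}

\section{The Many-Particle Limit}\label{s:limit}

\begin{thm}\label{t:main}
Under Assumptions \ref{a:main}, let $\eps_N\to0$ and $N\eps_N^{d/2}\to\infty$. Let $\bx^N$ be solutions of \eqref{ODE} with $\eps=\eps_N$, and set $\mu^N_t:=\mu_{\bx^N(t)}$. Suppose that
\[
\bx^N(0)\in\Omega^N\setminus\cN_{N,\eps_N},\qquad \sup_N\cF_{\eps_N}(\bx^N(0))<\infty,\qquad W_2(\mu_0^N,\rho_0)\to0 .
\]
Then
\[
\lim_{N\to\infty}\ \sup_{t\in[0,T]}W_2(\mu^N_t,\rho_t)=0,
\]
where $\rho$ is the unique solution with initial datum $\rho_0$ of \eqref{crowd} in case (C) and of \eqref{FP} in case (D).
\end{thm}

\begin{proof}
We write $\sigma^N,P^N,\mathbf J^N,j^N,\omega^N$ for the quantities evaluated along $\bx^N(t)$. Constants may depend on the bound for the initial energies. By uniqueness, it suffices to show that every subsequence has a further subsequence converging to a solution.

\medskip
{\it Step 1: Compactness.}

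The hypothesis on $\eps_N$ means that $\eps_N+h^2/\eps_N\to0$. By \eqref{energy} and Theorem \ref{t:apriori},
\begin{equation}\label{bounds}
\|j^N\|_{L^2(0,T)}\le C,\qquad\|\omega^N\|_{L^1(0,T)}\to0 .
\end{equation}
Estimate \eqref{energy} also gives $W_2(\mu_t^N,\mu_s^N)\le C|t-s|^{1/2}$ and $W_2(\mu_t^N,\sigma_t^N)\le C\sqrt{\eps_N}$. Along a subsequence, both $\mu^N$ and $\sigma^N$ thus converge in $W_2$, uniformly in time, to a curve $\rho\in C([0,T];\mathcal P(\overline\Omega))$ starting from $\rho_0$.

Lower semicontinuity gives $\cF(\rho_t)\le C$. So $\rho_t$ is a density on $\Omega$, and $\rho_t\le1$ in case (C).

\medskip
{\it Step 2: The continuity equation.}

We have
\[
\partial_t\mu^N+\div(\mathbf J^N-\mu^N\nabla V)=0\qquad\text{in }(0,T)\times\R^d .
\]
The density of $\mathbf J^N_t$ with respect to $\mu_t^N$ has $L^2(\mu_t^N)$ norm $j^N(t)$. By \eqref{bounds} and \cite[Theorem 5.4.4]{AGS}, a subsequence of $\mathbf J^N_t\,dt$ converges weakly to $\rho u$, for some $u\in L^2(\rho_t\,dt)$. The first equation of Definition \ref{d:sol} follows. Moreover, \eqref{consist} and \eqref{bounds} give
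\begin{equation}\label{gradP}
\nabla P^N\to-\rho u\qquad\text{in }\mathcal D'((0,T)\times\Omega).
\end{equation}
In case (D), $P^N=\sigma^N\to\rho$, and the proof is complete.

\medskip
{\it Step 3: The limit pressure in case (C).}

By Lemma \ref{l:pressure} and \eqref{bounds}, a subsequence of $P^N$ converges weakly-$*$ to a nonnegative Radon measure $p$ on $[0,T]\times\Omega$. For each $\chi\in C_c^\infty(\Omega;[0,1])$, the time marginal of $\chi p$ is at most $C_\chi\bar\jmath(t)\,dt$, where $\bar\jmath$ is a weak limit of $j^N$ in $L^2(0,T)$.

By \eqref{gradP}, $\nabla p=-\rho u$. This belongs to $L^2((0,T)\times\Omega)$, because $\rho\le1$. Poincar\'e's inequality on $\Omega$ now shows that $p\in L^2(0,T;H^1(\Omega))$.

\medskip
{\it Step 4: Complementarity.}

For fixed $\delta$, the functions $\eta_\delta*\sigma_t^N(y)$ converge to $\eta_\delta*\rho_t(y)$ uniformly in $(t,y)$. Integrate the second inequality of Lemma \ref{l:pressure} in time and let $N\to\infty$. By \eqref{bounds},
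\[
\int_0^T\!\!\int_\Omega\chi\,p\ \eta_\delta*(\one_\Omega-\rho)\,dy\,dt\le C_\chi\delta .
\]
Letting $\delta\to0$ gives $\iint\chi\,p\,(1-\rho)=0$. Since $\chi$ is arbitrary, $p(1-\rho)=0$, and $\rho$ solves \eqref{crowd}.
\end{proof}

\begin{rmk}\label{r:random}
The theorem applies to every $\rho_0$ with $\cF(\rho_0)<\infty$.

First, there are points $\bar x_i\in\overline\Omega$ with $W_2(\mu_{\bar\bx},\rho_0)\le Ch$. To find them, take a measure-preserving, $1/d$-H\"older curve filling a cube that contains $\Omega$. Cut its parameter interval into $N$ subintervals of equal $\rho_0$-mass, with lengths $t_i$, and pick a point of $\overline\Omega$ in each image. The squared transport cost is at most $\frac CN\sum_it_i^{2/d}\le Ch^2$.

Next, draw the $x_i(0)$ independently and uniformly in $\Omega\cap B(\bar x_i,h)$. Then
\[
W_2(\mu^N_0,\rho_0)\le Ch,\qquad\cF_\eps(\bx(0))\le\cF(\rho_0)+Ch^2/\eps .
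\]
The law of $\bx(0)$ has density at most $(CN)^N$, and $\sum_N(CN)^N\exp(-N^{1+1/d})<\infty$. By the Borel--Cantelli lemma, the initial data almost surely avoid $\cN_{N,\eps_N}$ for all large $N$. The scheme therefore converges almost surely.
\end{rmk}

We finish with the optimality of the scaling. When $N\eps^{d/2}$ stays bounded, the cells resist deformation, and the particles can jam like hard spheres.

\begin{prop}\label{p:sharp}
Let $d\ge2$ and $A>0$. In case (C) there exist $\Omega$, $V$, $T$, $\rho_0$ and, for $N=k^d$, sets $\mathcal G_N\subset\cD_N\cap\Omega^N$ of measure $N^{-N}$ with the following property. If $\eps_N\le AN^{-2/d}$ and $\bx^N(0)\in\mathcal G_N$, then
\[
W_2(\mu_0^N,\rho_0)\to0,\qquad\liminf_{N\to\infty}W_2(\mu_T^N,\rho_T)>0 .
\]
If $\eps_N=AN^{-2/d}$, the initial energies are bounded.
\end{prop}

The sets $\mathcal G_N$ are much larger than the exceptional sets of Theorem \ref{t:main}.

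\begin{proof}
Let $b$ be the radius of the ball of unit volume, and let $r:=bh$. Take $\Omega=(-2b,2b)^d$, let $\rho_0$ be uniform on $\Omega$, and let $V\ge0$ be equal to $\kappa|y|^2/2$ on $\Omega$, with $\kappa>0$ to be chosen. Divide $\Omega$ into $N$ cubes of side $4r$. Let $\mathcal G_N$ be the product of the open balls of radius $r$ around their centers. Clearly $|\mathcal G_N|=N^{-N}$ and $\mu_0^N\to\rho_0$.

For any $\bx\in\cD_N$, the ball $B_i:=B(x_i,r)$ has the same volume as $L_i$. Hence
\begin{equation}\label{excess}
\cW^2-\frac d{d+2}r^2=\sum_i\int_{L_i\triangle B_i}\big||y-x_i|^2-r^2\big|\,dy .
\end{equation}
For $\bx\in\mathcal G_N$, the balls $B_i$ are disjoint and contained in $\Omega$, so \eqref{excess} vanishes. This gives the last assertion. The energy $\cW^2/(2\eps)+\int Vd\mu_\bx$ is nonincreasing, so \eqref{excess} is at most $C_dA\kappa h^2$ at all later times.

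Fix $\tau\in(0,1)$, and call $i$ \emph{good} if $B(x_i,(1-\tau)r)\subset L_i$. If $i$ is not good, the convex set $L_i$ misses a cap of $B_i$ of height $\tau r$. It then contributes at least $c_{d,\tau}h^2/N$ to \eqref{excess}. At any time, the fraction of such indices is therefore at most $C_{d,\tau}A\kappa$.

The balls $B(x_i,(1-\tau)r)$ with good indices are disjoint. Let $\Delta_d$ be the maximal density of sphere packings of $\R^d$; for $d\ge2$ we have $\Delta_d<1$ \cite{Rog}. With $B^*:=B(0,(1+\tau)b)$, we get for every $t$
\[
\limsup_{N\to\infty}\mu_t^N(B^*)\le\Delta_d\Big(\frac{1+\tau}{1-\tau}\Big)^d+C_{d,\tau}A\kappa=:\theta .
\]
Choose $\tau$, and then $\kappa$, so that $\theta<1$.

On the other hand, $\one_{B(0,b)}$ is a stationary solution of \eqref{crowd}, with pressure $\kappa(b^2-|y|^2)_+/2$. By \eqref{contr}, $\rho_t$ converges to it as $t\to\infty$. So $\rho_T(B^*)>\theta$ for $T$ large. Since $B^*$ is open, no subsequence of $\mu_T^N$ converges to $\rho_T$.
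\end{proof}

\end{document}
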